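# Null functions of the Futaki invariant on polarized spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Li and Zhou (arXiv:2111.04269) states that, on a relatively K-semistable polarized spherical variety, a convex function with zero Futaki invariant solves the homogeneous Monge-Ampère equation (HMA) on the Weyl-invariant polytope. It also states that in rank two such a function can be replaced by a simple piecewise linear one. We show that the first statement fails for an explicit Fano fivefold, and we give a short proof of a corrected version. We prove the second statement for toric surfaces, for K-semistable Fano varieties, and for a class that includes K-semistable compactifications of $GL_2(\mathbb C)$. We do not decide it in the other cases.

## 1. Introduction

The existence of extremal Kähler metrics is closely tied to K-stability, that is, to the sign of the Futaki invariant of test configurations. For toric varieties, Donaldson [Do] expressed this invariant as a linear functional on convex functions on the moment polytope. Delcroix [De2] did the same for spherical varieties, which also include flag varieties and group compactifications. This paper concerns the borderline case, in which the functional is nonnegative but vanishes at a nontrivial function.

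We use the notation of [LZ]. Let $(M,L)$ be a polarized normal equivariant compactification of a spherical homogeneous space $G/H$. Let $P_+$ be its moment polytope, $\mathcal W$ the little Weyl group and $\mathcal V_+$ the dominant chamber. The relative Futaki invariant is
$$\mathcal L_X(u)=\int_{\partial P\cap P_+}u\pi\,d\sigma-\int_{P_+}uf\,dy,\qquad f=(\bar S+\theta_X)\pi-\langle2\rho,\nabla\pi\rangle, \tag{1.1}$$
where $P=\mathcal W\cdot P_+$ and $u$ lies in a class $\mathcal C_{1,\mathcal W}$ of invariant convex functions on $P$ (see Section 2). Call $u$ *simple* if $u=\max\{0,\ell\}$ on $P_+$ with $\ell$ affine. The hypothesis of [LZ, Theorem 1.1] is:

**(H)** $P$ is a convex polytope with $P_+=P\cap\mathcal V_+$, and $\mathcal L_X\ge0$ on $\mathcal C_{1,\mathcal W}$. The function $u_0\in\mathcal C_{1,\mathcal W}$ is not a central affine function, and $\mathcal L_X(u_0)=0$.

That theorem draws two conclusions:

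**(A)** $u_0$ solves the HMA on $P$ in the sense of Alexandrov.

**(B)** If the rank is two, then $\mathcal L_X(\bar u)=0$ for some simple $\bar u\in\mathcal C_{1,\mathcal W}$ that is not a central affine function.

The theorem cannot be proved at this strength, because (A) is false.

**Theorem 1.1.** *There is a polarized compactification of $SL_2(\mathbb C)/\mathbb C^*\times PGL_2(\mathbb C)$ with*
$$P=\{2|y_1|+3|y_2|\le6\}$$
*for which $u_0=|y_1|+|y_2|$ satisfies (H). The Monge-Ampère measure of $u_0$ has an atom at the origin.*

The following is what we can prove in its place. Extend $f$ to $P$ by $\mathcal W$-invariance, and put $\Omega=\{y\in\operatorname{Int}P: f(y)>0\}$.

**Theorem 1.2.** *Assume (H).*

1. *$u_0$ solves the HMA on $\Omega$.*
2. *If the rank is two and (A) holds, then (B) holds.*
3. *Suppose that the rank is two and that one of the following holds:*
   - *(a) $M$ is a toric surface;*
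   - *(b) $X=0$, the weight $\pi$ is a positive power of a linear form $t$ with $t\ge0$ on $P_+$, and $\mathcal W$ is trivial or generated by the reflection in $\{t=0\}$.*

   *Then $u_0$ solves the HMA on $\operatorname{Int}P_+$, and (B) holds.*

In case (a) we have $P=P_+$, so both (A) and (B) hold. Case (b) includes every K-semistable polarized compactification of a reductive group of rank two with one-dimensional centre.

**Remark 1.3.** For toric surfaces, (B) is due to Donaldson [Do] when $f>0$, and is stated for general $f$ by Wang and Zhou [WZ]. Li and Zhou attribute their method to [WZ]. Its valid half gives part (1), and we do not use the other half. Our main tool is the Cartier-Fell-Meyer theorem on comparison of measures, which Székelyhidi [Sz, Section 4.2.2] applied to toric surfaces with constant $f$. His idea reduces the case analysis of [LZ, Section 4] to the short proof of part (2). The new ingredient is Lemma 4.2, which controls the region where $f<0$.

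In the Fano case the functions $u_0$ can be described in any rank. The next result is essentially contained in [LZZ, De2] and agrees with the criterion of [De1]. We include the proof because Theorem 1.1 rests on it.

**Theorem 1.4.** *Assume (H), with $L$ a multiple of $-K_M$ and $X=0$. Then $u_0$ is affine on $P_+$. In particular it solves the HMA on $\operatorname{Int}P_+$, and the conclusion of (B) holds.*

Outside these cases we neither prove nor disprove (B). Its proof in [LZ] depends on (A), so we regard it as open there. We also do not know whether $u_0$ always solves the HMA on $\operatorname{Int}P_+$.

Section 2 fixes notation. Section 3 proves Theorem 1.2 (1) and a localization lemma, and Section 4 proves parts (2) and (3). Theorems 1.4 and 1.1 are proved in Section 5. The Appendix constructs the fivefold.

## 2. The stability functional of a polarized spherical variety

### 2.1. The functional

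Formula (1.1) comes from [De2] and [LZ, Section 2.3]. Its ingredients are as follows.

- The polytope $P_+$ lies in $\mathfrak M_{\mathbb R}$, where $\mathfrak M$ is the weight lattice of $G/H$, and $d\sigma$ is the lattice measure on its facets.
- The weight is $\pi(y)=\prod\langle\alpha,y\rangle$, the product over the positive roots of $G$ not orthogonal to $\mathfrak M$. The vector $2\rho$ is the sum of all positive roots.
- A *central affine function* is a $\mathcal W$-invariant affine function on $P$. The central affine function $\bar S+\theta_X$ is determined by requiring $\mathcal L_X$ to vanish on all central affine functions. It is constant when the extremal field $X$ is zero.
- The class $\mathcal C_{1,\mathcal W}$ consists of the $\mathcal W$-invariant convex functions that are continuous on the union of $\operatorname{Int}P$ with the open facets and satisfy $\int u\pi\,d\sigma<\infty$.

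The equation $\mathcal L_X(u)=0$ includes the convergence of both integrals.

We identify a convex function $u$ with its lower semicontinuous extension to $P$. It is the increasing limit of the Lipschitz convex functions
$$u_k(y)=\inf_{z\in P}\,(u(z)+k|y-z|). \tag{2.1}$$
On a given compact subset of $\operatorname{Int}P$, we have $u_k=u$ for large $k$.

Extend $\pi\,d\sigma$ to $\partial P$ by invariance, write $f=f^+-f^-$, and put
$$\mu=f^+dy,\qquad \nu=\pi\,d\sigma+f^-dy,\qquad \mathcal F(\phi)=\int_P\phi\,d\nu-\int_P\phi\,d\mu.$$
Then $\mathcal F=\#\mathcal W\cdot\mathcal L_X$ on invariant functions. Call $\phi$ *null* if $\mathcal F(\phi)=0$. By averaging over $\mathcal W$ and using (2.1), hypothesis (H) gives
$$\int\phi\,d\mu\le\int\phi\,d\nu\quad\text{for every lower semicontinuous convex }\phi\text{ on }P. \tag{2.2}$$
No invariance of $\phi$ is needed here.

### 2.2. Contact sets

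Let $u$ be convex on $P$. The *contact set* of slope $p$ is the compact convex set $C_p$ on which $u(y)-\langle p,y\rangle$ attains its minimum. Let $D\subset\operatorname{Int}P$ be the set of points where $u$ is differentiable. It has full measure, and each $x\in D$ lies in exactly one contact set, denoted $C(x)$. Two facts are immediate.

**(F1)** If $u$ is affine on a segment, and a relative interior point of the segment lies in a contact set, then the whole segment lies in that set.

**(F2)** If $C_{p_1}\cap C_{p_2}\neq\emptyset$, then $C_p=C_{p_1}\cap C_{p_2}$ for $p$ strictly between $p_1$ and $p_2$.

The function $u$ *solves the HMA* on an open set $U\subset\operatorname{Int}P$ if $\partial u(U)$ has Lebesgue measure zero. The next lemma is standard.

**Lemma 2.1.** *The following are equivalent.*

- *(i) $u$ solves the HMA on $U$.*
- *(ii) There is no affine $\ell$ for which $\{u<\ell\}$ is nonempty and relatively compact in $U$.*
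- *(iii) No contact set has an extreme point in $U$.*
- *(iv) No contact set consists of a single point of $U$.*

*Proof.* (i)⇒(ii). Given such an $\ell$, every small linear perturbation of $u-\ell$ attains its minimum in $U$. So $\partial u(U)$ contains a neighbourhood of $\nabla\ell$.

(ii)⇒(iii). Let $u\ge\ell$, and let $v\in U$ be an extreme point of $C=\{u=\ell\}$. Take an open ball $B\Subset U$ centred at $v$. The convex hull of $C\setminus B$ is compact and omits $v$. Hence there is an affine $a$ with $a(v)>0$ and $a<0$ on $C\setminus B$. On the compact set $(P\setminus B)\cap\{a\ge0\}$, the function $u-\ell$ has a positive lower bound. So $v\in\{u<\ell+\epsilon a\}\subset B$ for small $\epsilon>0$.

(iii)⇒(iv) is trivial. For (iv)⇒(i), note that $C_p$ is the subdifferential at $p$ of the Legendre transform of $u$. It is therefore a single point for almost every $p$. ∎

## 3. Minimizers under the convexity constraint

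In this section and the next we assume (H) and write $u=u_0$.

*Proof of Theorem 1.2 (1).* If $\{u<\ell\}$ were nonempty and relatively compact in $\Omega$, then
$$\mathcal F(\max\{u,\ell\})=-\int(\ell-u)^+f\,dy<0,$$
contrary to (2.2). Now apply Lemma 2.1. ∎

We use the following theorem of [CFM]; see also [St, Theorem 2].

> Let $\mu,\nu$ be finite positive measures on a compact convex set in $\mathbb R^r$, with $\int\phi\,d\mu\le\int\phi\,d\nu$ for all continuous convex $\phi$. Then $\nu=\int\nu_x\,d\mu(x)$ for a measurable family of probability measures $\nu_x$ with barycentre $x$.

By (2.2) it applies to our measures. Let $\ell_x$ be the supporting function of $u$ at $x\in D$. Then
$$0=\mathcal F(u)=\iint(u-\ell_x)\,d\nu_x\,d\mu(x).$$
Hence $\nu_x$ is carried by $C(x)$ for $\mu$-almost every $x$.

Call a Borel set $R\subset D$ *saturated* if $C(x)\cap D\subset R$ for every $x\in R$.

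**Lemma 3.1.** *Let $\phi$ be continuous and convex on $P$.*

1. *If $\phi$ is affine on $C(x)$ for every $x\in D\cap\Omega$, then $\phi$ is null.*
2. *If $R$ is saturated and $\phi\le0$ on $C(x)\cap\partial P$ for every $x\in R$, then $\int_R\phi f\,dy\le0$.*

*Proof.* In (1), we have $\int\phi\,d\nu_x=\phi(x)$ for $\mu$-almost every $x$.

For (2), note that $\nu(\operatorname{Int}P\setminus D)=0$. So for $\mu$-almost every $x$, the measure $\nu_x$ is carried by $C(x)\cap(D\cup\partial P)$. If $y\in C(x)\cap D$, then $C(y)=C(x)$, so $y\in R$ exactly when $x\in R$. Jensen's inequality therefore gives
$$\mathbf 1_R(x)\phi(x)\le\int_R\phi\,d\nu_x,$$
both sides being zero when $x\notin R$. Integrating against $\mu$ gives $\int_R\phi f^+dy\le\int_R\phi f^-dy$. ∎

## 4. Simple null functions when $\operatorname{rank}(G/H)=2$

### 4.1. From the HMA to a simple function

**Lemma 4.1.** *Let $Q$ be $P$ or $P_+$. Let $C$ be a contact set that meets $\operatorname{Int}Q$, does not contain $Q$, and has no extreme point in $\operatorname{Int}Q$. Then there is a nonconstant affine $\ell$, with $\ell\le0$ on $C$, such that the chord $E=Q\cap\{\ell=0\}$ meets $\operatorname{Int}Q$ and lies in $C$. For any such $\ell$ and any contact set $C'$, the function $\ell$ does not change sign on $C'\cap Q$.*

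*Proof.* Choose $y\in\operatorname{Int}Q$ on the boundary of $C$ in the plane, and a line $\{\ell=0\}$ supporting $C$ at $y$. The ends of the face $C\cap\{\ell=0\}$ are extreme points of $C$. They lie outside $\operatorname{Int}Q$, so this face contains $E$.

If $\ell$ changed sign on $C'\cap Q$, a segment in $C'$ would cross $E$. By (F1) it would lie in $C$, where $\ell\le0$. This is impossible. ∎

*Proof of Theorem 1.2 (2).* Average over $\mathcal W$ a supporting function of $u$ at the centroid of $P$. The result is a central affine supporting function. Its contact set $\mathcal T$ is $\mathcal W$-invariant, and $\mathcal T\ne P$ by (H). By (A) and Lemma 2.1, we may apply Lemma 4.1 to $\mathcal T$ with $Q=P$. The resulting function $\ell^+=\max\{0,\ell\}$ is null by Lemma 3.1 (1).

Let $\ell'=\ell\circ w$ with $w\in\mathcal W$, and suppose that $\ell$ and $\ell'$ are both positive at some $y\in P$. We claim that $\ell'=\ell$. We have $\ell'\le0$ on $E\subset\mathcal T$. If $\ell'(e)<0$ for some $e\in E$, the segment $[e,y]$ meets $w^{-1}E\subset\mathcal T$ at a point where $\ell>0$, which is impossible. So $\ell'$ vanishes on $E$ and is a positive multiple of $\ell$. The two gradients have equal length, which proves the claim.

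Thus $\bar u=\max_w(\ell\circ w)^+$ is the sum of the distinct translates of $\ell^+$, and is null. On $P_+$ it equals the translate with dominant gradient, so it is simple. It is nonnegative, vanishes at the centroid and is not identically zero, so it is not affine on $P$. ∎

### 4.2. Weights that depend on one variable

Assume (a) or (b) of Theorem 1.2 (3). There are affine coordinates $(s,t)$ and a number $t_0$ such that
$$\text{on }\operatorname{Int}P_+,\quad f=f(t)\text{ has the sign of }t-t_0.$$
Indeed, in case (a) the function $f$ is affine, and it is positive if constant. In case (b) we have $f=t^{m-1}(\bar St-\gamma)$ with $\bar S,\gamma>0$.

If $\mathcal W$ is trivial, put $\tau=t$. Otherwise choose $s$ invariant and put $\tau=|t|$, so that $P_+=P\cap\{t\ge0\}$. In this *reflection case* $u$ is even in $t$. Hence a contact set of slope $(c,d)$ is symmetric if $d=0$, and lies in $\{t\ge0\}$ if $d>0$.

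Write $P=\{a_-(t)\le s\le a_+(t)\}$, and regard $t$ as height. By Theorem 1.2 (1) and Lemma 2.1,
$$\text{an extreme point of a contact set with }t>t_0\text{ lies on }\partial P. \tag{4.1}$$
Call a contact set *tall* if it contains a point of $\partial P$ with $t\ge t_0$. By (4.1), a contact set with a point above $t_0$ is tall, and every tall set has a point of $\partial P$ among its highest points.

We shall twice use the following configuration. Let $b<t_0$, with $b\ge0$ in the reflection case. Let $C_1,C_2$ be tall contact sets with $s$-slopes $c_1<c_2$, each meeting $\operatorname{Int}P$ at height $b$. After replacing $s$ by $-s$ and exchanging the two sets if necessary, assume that
$$h:=\max_{C_1}t\le\max_{C_2}t.$$
For $b\le t\le h$, let $\xi_1(t)$ be the right end of the slice of $C_1$, and $\xi_2(t)$ the left end of the slice of $C_2$. These functions are continuous, $\xi_1$ is concave, and $\xi_2$ is convex.

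At each of these heights, the slice of $C_i$ is the set of minimizers of $u-c_is$. So contact sets of $s$-slope at most $c_1$ lie in $s\le\xi_1$, and those of $s$-slope in $(c_1,c_2)$ lie in $\xi_1\le s\le\xi_2$. Those of $s$-slope at least $c_2$ lie in $s\ge\xi_2$. The functions $w_0:=\xi_1-a_-$ and $a_+-\xi_2$ are concave, nonnegative and positive at $b$. Hence
$$a_-<\xi_1\le\xi_2<a_+\quad\text{on }[b,h). \tag{4.2}$$

The next lemma says that the region between $C_1$ and $C_2$ cannot widen relative to the region on the left.

**Lemma 4.2.** *Suppose that $\xi_1(h)<a_+(h)$. Let $R\subset\{c_1<\partial_su<c_2\}$ be saturated, with $C(x)\subset\{t\ge b\}$ for all $x\in R$. Let $w(t)$ be, for almost every $t$, the length of the slice of $R$ at height $t$. Then $h>t_0$, and if $w/w_0$ is nondecreasing on $(b,h)$, it is constant there.*

*Proof.* By (4.2), for $x\in R$ the set $C(x)$ meets $\partial P$ only at heights $t\ge h$. Lemma 3.1 (2) with $\phi=(h-t)^+$ gives
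$$\int_b^h(h-t)f\,w\,dt\le0. \tag{4.3}$$

Next let $R_0=\{x\in D:\partial_su(x)\le c_1,\ \tau(x)\le h\}$. We claim that $C(x)\subset\{\tau\le h\}$ for $x\in R_0$. If not, then after a reflection if needed, some $x'\in C(x)$ has $t(x')>h$. The segment $[x,x')$ meets height $h$ at a point $y\in\operatorname{Int}P$, and $s(y)\le\xi_1(h)$. The only points of $\partial P$ at this height are $(a_\pm(h),h)$. The set $C_1$ contains one of them, and by assumption it is the left one. Hence $y\in C_1$. It follows that $x'\in C_1$, by (F1) if $y\ne x$, and because $C(x)=C_1$ if $y=x$. This contradicts the definition of $h$.

So $R_0$ is saturated and $\mathcal W$-invariant. Lemma 3.1 (2) with $\phi=\tau-h$ gives $\int_{R_0\cap P_+}(h-t)f\,dy\ge0$. The integrand is nonpositive below height $b$, so
$$\int_b^h(h-t)f\,w_0\,dt\ge0. \tag{4.4}$$
This forces $h>t_0$.

Put $k=w(t_0)/w_0(t_0)\ge0$. If $w/w_0$ is nondecreasing, then $f\cdot(w-kw_0)\ge0$ on $(b,h)$. By (4.3) and (4.4), its integral against $h-t$ is at most zero. Hence $w=kw_0$ almost everywhere, and by monotonicity everywhere on $(b,h)$. ∎

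**Lemma 4.3.** *Every contact set through a point $v\in\operatorname{Int}P_+$ with $b:=t(v)<t_0$ is tall.*

*Proof. Step 1: reduction to two tall sets.* The set $N=\{x\in D:C(x)\cap\Omega=\emptyset\}$ is saturated. It is Borel because $\partial u(\Omega)$ is $\sigma$-compact. Lemma 3.1 (2) with $\phi=-1$ gives $\int_Nf\,dy\ge0$. Since $f<0$ almost everywhere outside $\Omega$, the set $N$ has measure zero.

For $x\in(D\setminus N)\cap\operatorname{Int}P_+$, the set $C(x)$ has a point above $t_0$, so it is tall. The set of slopes of tall sets is closed, because $u$ is lower semicontinuous. Moreover, $\partial u(v)$ is the convex hull of the limits of $\nabla u(x_k)$, where $x_k\to v$ through $D$ avoiding any prescribed set of measure zero [Cl, Theorem 2.5.1]. By (F2), it is enough to prove that $C_1\cap C_2$ is tall whenever $C_1,C_2$ are tall contact sets through $v$.

*Step 2: the intersection is tall.* If the $s$-slopes agree, the two supporting functions differ by a multiple of $t-b$. Each is at least as large as the other at some point above height $b$, so they coincide.

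Otherwise we are in the configuration above, with $\xi_1(b)=\xi_2(b)=s(v)$. If $\xi_1(h)=a_+(h)$, then $(a_+(h),h)\in C_1\cap C_2$ and we are done. If not, put
$$R=\{x\in D: c_1<\partial_su(x)<c_2,\ t(x)>b\}.$$
For $x\in R$, the set $C(x)$ can meet height $b$ only at $v$, and $v\notin D$. It cannot pass below $v$, since (F1) would then give $x\in C_1$. So Lemma 4.2 applies, with $w=\xi_2-\xi_1$.

The function $w$ is convex with $w(b)=0$, while $w_0$ is concave with $w_0(b)>0$. Hence $w/(t-b)$ is nondecreasing and $w_0/(t-b)$ is decreasing. By Lemma 4.2 the ratio $w/w_0$ is constant, and letting $t\to b$ shows that $w=0$. So the contact set $C_1\cap C_2$ reaches the height $h>t_0$, and is tall. ∎

*Proof of Theorem 1.2 (3).* Suppose that a contact set, of $s$-slope $c$, is a single point $v\in\operatorname{Int}P_+$. By (4.1) and Lemma 4.3, $t(v)=t_0$. For $b$ slightly below $t_0$, the function $u(\cdot,b)-cs$ has a minimizer $v'\in\operatorname{Int}P_+$ near $v$. Since $t\mapsto\min_s(u-cs)$ is convex, $v'$ lies in a contact set of $s$-slope $c$. By Lemma 4.3, that set contains a segment from $v'$ to a point of $\partial P$ with $t\ge t_0$.

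This segment meets height $t_0$ at a minimizer of $u(\cdot,t_0)-cs$, that is, at $v$. So $v$ is a relative interior point of the segment, contrary to (F1). By Lemma 2.1, $u$ solves the HMA on $\operatorname{Int}P_+$.

If $\mathcal W$ is trivial, (B) now follows from part (2). In the reflection case, let
$$\mathcal S=\{C(x):x\in D\cap\Omega,\ \partial_tu(x)=0\}.$$
Each member of $\mathcal S$ is symmetric, has a point above $t_0$, and meets $\operatorname{Int}P$ at height $0$. Every other $C(x)$ with $x\in D\cap\Omega$ lies in $P_+$ or in its mirror image. In each of the three cases below, $\bar u$ is simple and not affine on $P$, and it is null by Lemma 3.1 (1).

*Case 1: $\mathcal S$ is empty.* Take $\bar u=|t|$.

*Case 2: $\mathcal S=\{C\}$.* By (H), $C$ does not contain $P_+$. By the first part of the proof and Lemma 2.1, we may apply Lemma 4.1 to $C$ with $Q=P_+$. Since $C$ contains the mirror image of $E$, we have $\partial_t\ell\ge0$. So $\bar u=\max\{0,\ell(s,|t|)\}$ is convex. It vanishes on $C$ and is affine on every contact set contained in $P_+$ or its mirror image.

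*Case 3: $\mathcal S$ has two distinct members $C_1,C_2$.* Use the configuration above with $b=0$. By symmetry and convexity, $\xi_1$ and $w_0$ are nonincreasing on $[0,h]$, and $\xi_2$ is nondecreasing. We claim that $\xi_1$ is constant.

Otherwise $\xi_1(h)<\xi_1(0)\le\xi_2(h)\le a_+(h)$, so Lemma 4.2 applies to
$$R=\{x\in D:c_1<\partial_su(x)<c_2,\ \partial_tu(x)>0\}.$$
For $(s,t)\in D$ with $t>0$, we have $\partial_tu>0$ exactly when $u(s,t)>u(s,0)$. So we may take
$$w(t)=\big|\{s\in(\xi_1(t),\xi_2(t)):u(s,t)>u(s,0)\}\big|,$$
which is nondecreasing. Lemma 4.2 gives $w=kw_0$. Since $w_0$ is nonincreasing and not constant, $k=0$. But if $\xi_1(t)<s<\xi_1(0)$, then $(s,0)\in C_1$ and $(s,t)\notin C_1$. Hence $w(t)\ge\xi_1(0)-\xi_1(t)>0$ for $t$ near $h$, a contradiction.

Thus $\xi_1\equiv s_0$. The points $(s_0,\pm h)$ lie on $\partial P$ by (4.1) and symmetry. So $C_1$ lies in $\{s\le s_0\}$ and contains the chord $P\cap\{s=s_0\}$, which meets $\operatorname{Int}P$ by (4.2). As in Lemma 4.1, no contact set crosses this chord. Take $\bar u=\max\{0,s-s_0\}$. ∎

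## 5. Fano spherical varieties and the counterexample

Suppose that $L$ is a multiple of $-K_M$ and $X=0$. Then there is a point $\kappa\in\operatorname{Int}P_+$ such that, up to a positive factor,
$$\mathcal L_X(u)=\int_{P_+}\langle\nabla u,y-\kappa\rangle\,\pi\,dy \tag{5.1}$$
for Lipschitz $u$. This is the divergence theorem applied to the anticanonical polytope; see [LZZ, De2]. For the counterexample we check (5.1) directly. Let $V$ be the mass and $\mathbf b$ the barycentre of $\pi\,dy$ on $P_+$.

**Proposition 5.1.** *Assume (5.1). Then $\mathcal L_X\ge0$ on $\mathcal C_{1,\mathcal W}$ if and only if $\langle\xi,\mathbf b-\kappa\rangle\ge0$ for all $\xi\in\mathcal V_+$. In that case $u\in\mathcal C_{1,\mathcal W}$ is null if and only if it is affine on $P_+$ with gradient orthogonal to $\mathbf b-\kappa$.*

*Proof.* For $\xi\in\mathcal V_+$, the function $\max_w\langle w\xi,y\rangle$ equals $\langle\xi,y\rangle$ on $P_+$. The value of $\mathcal L_X$ on it is $V\langle\xi,\mathbf b-\kappa\rangle$.

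For general $u$, choose $\xi\in\partial u(\kappa)$. It lies in $\mathcal V_+$ because $u$ is invariant and convex. Since $\langle\nabla u(y),y-\kappa\rangle\ge u(y)-u(\kappa)$,
$$\mathcal L_X(u)\ge\int_{P_+}\big(u(y)-u(\kappa)-\langle\xi,y-\kappa\rangle\big)\pi\,dy+V\langle\xi,\mathbf b-\kappa\rangle.$$
This holds first for Lipschitz $u$, and then in general by (2.1) and monotone convergence. The integrand is nonnegative, and vanishes identically only if $u$ is affine on $P_+$. Both assertions follow. ∎

*Proof of Theorem 1.4.* By Proposition 5.1, $u_0$ is affine on $P_+$. Subtracting a central affine function, we may write it there as $\langle\xi,y\rangle$, with $\xi\ne0$ dominant and in the span of the spherical roots. This function is nonnegative on the chamber, so it is simple. ∎

*Proof of Theorem 1.1.* The Appendix constructs a polarized compactification with $\mathfrak M=\mathbb Z^2$, with $\mathcal W$ the group of sign changes, and with
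$$P_+=\{y_1,y_2\ge0,\ 2y_1+3y_2\le6\},\qquad \pi=y_1y_2^2,\qquad 2\rho=(1,1).$$
Here $\pi$ is given up to a positive constant. The polytope $P$ is the stated rhombus, and the only central affine functions are the constants.

Put $\kappa=(1,1)$. Then
$$\operatorname{div}\big((y-\kappa)\pi\big)=5\pi-\partial_1\pi-\partial_2\pi.$$
The outer edge of $P_+$ has primitive normal $(2,3)$, and $\langle(2,3),y-\kappa\rangle=1$ along it. So the flux of $y-\kappa$ through this edge is the lattice measure $d\sigma$. Since $\pi$ vanishes on the other two edges, the divergence theorem gives
$$\int_{P_+}\langle\nabla u,y-\kappa\rangle\pi\,dy=\int_{\partial P\cap P_+}u\pi\,d\sigma-\int_{P_+}u\,\big(5\pi-\langle2\rho,\nabla\pi\rangle\big)dy.$$
Taking $u=1$ shows that $\bar S+\theta_X=5$. Hence (5.1) holds.

Now substitute $y=(3a,2b)$ and use $\int a^ib^j\,da\,db=i!\,j!/(i+j+2)!$ on the standard triangle. This gives
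$$\mathbf b=\Big(3\cdot\tfrac26,\ 2\cdot\tfrac36\Big)=(1,1)=\kappa.$$
By Proposition 5.1, $\mathcal L_X\ge0$ on $\mathcal C_{1,\mathcal W}$, and $u_0=|y_1|+|y_2|$ is null. So (H) holds. But $\partial u_0(0)=[-1,1]^2$ has positive area. ∎

Since this $u_0$ is affine on $P_+$, the example also refutes (A) if the words "non-central affine function" in [LZ, Theorem 1.1] are read literally.

**Remark 5.2.** The error in [LZ] occurs at the end of the proof of Proposition 3.2. A supremum of supporting functions at points of $\Omega$ is formed there, and each of its own supporting functions is taken to touch it in $\Omega$. This fails for convex combinations. In our example $(\pm1,\pm1)\in\Omega$, and $u_0$ is the maximum of its four supporting functions at these points. Their average is zero, and touches $u_0$ only at the origin.

The proof of [LZ, Theorem 1.3 (1)] uses (A) at the origin, so it also needs a new argument. Our example has a reducible root system and does not contradict that statement. Proposition 3.2 is also quoted in [LSY, Theorem 48] for a different problem on toric polytopes. We make no claim about that case.

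## 6. Appendix: The fivefold and its moment polytope

Let $G=SL_2(\mathbb C)^3$, with simple roots $\alpha_1,\alpha_2,\alpha_3$. The first factor acts on $z\in\mathfrak{sl}_2\cong\mathbb C^3$, preserving a nondegenerate quadratic form $q$. The other two act on $2\times2$ matrices $A$ from the left and the right. Let $G$ act trivially on a further variable $\zeta$. Give $z,A,\zeta$ the degrees $4,3,2$, and put
$$S=\mathbb C[z,A,\zeta]/\big(q(z)-\zeta^4,\ \det A-\zeta^3\big),\qquad M=\operatorname{Proj}S,\qquad L=\mathcal O_M(12).$$

The cone $\operatorname{Spec}S$ is a connected complete intersection of dimension six. It is smooth outside $\{z=\zeta=0\}\cup\{A=\zeta=0\}$, a set of dimension three. By Serre's criterion, $S$ is a normal domain. Every degree divides $12$, so $L$ is an ample $G$-linearized line bundle, and $H^0(M,L^k)=S_{12k}$. Adjunction gives $L=-K_M$, although the proof of Theorem 1.1 does not need this.

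The open set $\{\zeta\ne0\}$ is
$$\{q=1\}\times\big(\{\det A=1\}/\pm1\big)=SL_2(\mathbb C)/\mathbb C^*\times PGL_2(\mathbb C).$$
This is a product of two symmetric spaces of rank one. Its weight lattice is $\mathfrak M=\mathbb Z\alpha_1\oplus\mathbb Z(\alpha_2+\alpha_3)$, and its little Weyl group changes the signs of the two coordinates.

Let $V_j$ be the irreducible $SL_2(\mathbb C)$-module of dimension $j+1$. The decomposition into harmonic polynomials for the quadratic forms $q$ and $\det$ gives
$$S\cong\mathbb C[\zeta]\otimes\bigoplus_{i,l\ge0}V_{2i}\otimes V_l\otimes V_l,$$
where the summand $(i,l)$ has degree $4i+3l$. In degree $12k$ the integer $l$ must be even, say $l=2j$. Hence
$$H^0(M,L^k)\cong\bigoplus_{i,j\ge0,\ 2i+3j\le6k}V_{2i}\otimes V_{2j}\otimes V_{2j}.$$
The highest weights are $i\alpha_1+j(\alpha_2+\alpha_3)$. In the coordinates $y=y_1\alpha_1+y_2(\alpha_2+\alpha_3)$, the moment polytope is therefore $\{y_1,y_2\ge0,\ 2y_1+3y_2\le6\}$. Finally, $\prod_i\langle\alpha_i,y\rangle$ is a positive multiple of $y_1y_2^2$, and $2\rho=\alpha_1+\alpha_2+\alpha_3=(1,1)$.
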